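\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}

\title{Sasaki-Einstein manifolds and transverse Hamiltonian $2$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the complete Sasaki-Einstein manifolds admitting a transverse Hamiltonian $2$-form, as asked in a problem of Sparks. We prove that the simply connected ones are the free quotients of products of odd-dimensional spheres and Sasaki-Einstein manifolds by certain tori, whose weights are explicit functions of the spectrum of the $2$-form. The metric is given in closed form, and no assumption is made on the dimension, on the order of the $2$-form or on the regularity of the Reeb flow. When the torus is a circle we show that all the weights allowed by the Calabi-Yau condition occur. As a consequence, every simply connected toric Sasaki-Einstein manifold with second Betti number one has an explicit metric. For tori of higher rank we reduce the existence of the quotient to an arithmetic condition, and we exhibit an example in dimension $9$.
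\end{abstract}

\maketitle

\section{Introduction}

Hamiltonian $2$-forms were introduced by Apostolov, Calderbank and Gauduchon \cite{ACG} as the real $(1,1)$-forms $\phi$ on a K\"ahler manifold satisfying
\begin{equation}\label{ham}
\nabla_X\phi=\tfrac12\,(d\operatorname{tr}\phi\wedge JX-d^c\operatorname{tr}\phi\wedge X)
\end{equation}
for all vector fields $X$. The number of non-constant eigenvalues of $\phi$ is called its \emph{order}. K\"ahler metrics with such a form were described locally in \cite{ACG}, and on compact manifolds by the same authors together with T{\o}nnesen-Friedman \cite{ACGT}.

These forms underlie most of the known explicit inhomogeneous Sasaki-Einstein metrics, whose transverse K\"ahler structure carries a solution of \eqref{ham}. The order is one for the manifolds $Y^{p,q}$ of Gauntlett, Martelli, Sparks and Waldram and their higher dimensional versions \cite{GMSW1,GMSW2}, and for the joins with weighted $3$-spheres of Boyer and T{\o}nnesen-Friedman \cite{BT}. It is two for the manifolds $L^{a,b,c}$ \cite{CLPP,MS} and for the metrics of L\"u, Pope and V\'azquez-Poritz \cite{LPV}. Families of higher order were found by Cveti\v c, L\"u, Page and Pope \cite{CLPP}. Chen, L\"u and Pope \cite{CLP} wrote down the local metrics of maximal order and raised the question of when they extend to smooth manifolds. In his survey \cite[Problem 7.3]{Sparks}, Sparks posed the general problem:
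\begin{quote}
\emph{Classify all complete Sasaki-Einstein manifolds admitting a transverse Hamiltonian $2$-form.}
\end{quote}
The classification of \cite{ACGT} does not apply here. The space of Reeb orbits is at best an orbifold, and for an irregular structure it is not even Hausdorff. Moreover the momentum polytope, which in \cite{ACGT} is a simplex, is already a quadrilateral for $L^{a,b,c}$.

In the present paper we solve this problem. To state the result, we call a \emph{spectral datum} the choice of
\begin{itemize}
\item real numbers $t_1<\dots<t_N$ and positive integers $n_1,\dots,n_N$;
\item a partition of $\{1,\dots,N\}$ into $\kappa$ \emph{blocks} of consecutive integers, with $n_i\ge2$ whenever $\{i\}$ is a block;
\item for each block $\{i\}$, a compact simply connected Sasaki-Einstein manifold $S_i$ of dimension $2n_i-1$.
\end{itemize}
Blocks with at least two elements are called \emph{long}. We put $\ell=N-\kappa$ and $m=\sum n_i-\kappa$, and we denote by $I_1,\dots,I_\ell$, in increasing order, the intervals $[t_i,t_{i+1}]$ with $i$ and $i+1$ in the same block. Let
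\[
P(t)=\prod_i(t-t_i),\qquad p_c(t)=\prod_i(t-t_i)^{n_i-1},
\]
and let $q$ be the unique monic polynomial of degree $\ell$ such that
\begin{equation}\label{defq}
\int_{I_j}p_c(t)\,q(t)\,dt=0,\qquad j=1,\dots,\ell.
\end{equation}
Consider the product $Z=\prod_BZ_B$ over all blocks, where $Z_{\{i\}}=S_i$ and, for a long block $B$, $Z_B$ is the unit sphere of $\bigoplus_{i\in B}\C^{n_i}$. The group $\R^N$ acts on $Z$, its $i$-th factor by the Reeb flow of $S_i$ or by the scalar rotations of $\C^{n_i}$. Let $H$ be the group of transformations of $Z$ defined by the subspace
\begin{equation}\label{defh}
\hh=\left\{\left(\frac{q(t_i)\,v(t_i)}{n_i\,P'(t_i)}\right)_{1\le i\le N}\ :\ v\in\R[t],\ \deg v\le\kappa-2\right\}.
\end{equation}
We say that the datum is \emph{admissible} if $H$ is compact and acts freely. In Proposition \ref{admissible} this is expressed as a condition on an integer matrix.

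\begin{theorem}\label{main}
Let $m\ge2$.
\begin{enumerate}
\item[a)] For every admissible spectral datum, $Z/H$ is a compact simply connected manifold of dimension $2m+1$. It carries a Sasaki-Einstein structure, given by \eqref{model}, with a transverse Hamiltonian $2$-form of order $\ell$.
\item[b)] Every complete simply connected Sasaki-Einstein manifold of dimension $2m+1$ endowed with a transverse Hamiltonian $2$-form is isomorphic, together with this form, to the one defined by exactly one admissible spectral datum.
\end{enumerate}
\end{theorem}

A complete Sasaki-Einstein manifold has finite fundamental group, so the general case is obtained by dividing by finite groups of automorphisms acting freely. The manifolds $S_i$ play the role of the K\"ahler-Einstein bases in the constructions recalled above.

If $\kappa=1$ one finds the round sphere or, for $N=1$, a constant multiple of the transverse K\"ahler form. If $\kappa=2$ the group $H$ is a circle, and we prove that its weights can be prescribed (Theorem \ref{twoblocks}). For products of spheres this gives the following result.

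\begin{theorem}\label{toric}
Let $r,s\ge2$, and let $k_1,\dots,k_r,l_1,\dots,l_s$ be positive integers such that $\sum k_i=\sum l_j$ and $\gcd(k_i,l_j)=1$ for all $i,j$. Then the quotient of $S^{2r-1}\times S^{2s-1}$ by the circle with weights $(-k_1,\dots,-k_r,l_1,\dots,l_s)$ is one of the manifolds of Theorem \ref{main}, and $\ell+2$ is the number of distinct weights. Every simply connected toric Sasaki-Einstein manifold with $b_2=1$ is of this form.
\end{theorem}

The abstract existence of these toric metrics is due to Futaki, Ono and Wang \cite{FOW}, and the explicit family of \cite{CLPP} corresponds to $r=2$. The point of Theorem \ref{toric} is that all of them admit a Hamiltonian $2$-form and are given by one formula.

In Section \ref{models} we construct the metrics. Their smoothness along all the degenerate orbits follows at once from a contour integral. In Section \ref{spectrum} we recover a spectral datum from the eigenvalues and eigendistributions of $\phi$, and we conclude by analytic continuation, without passing to the space of Reeb orbits. Section \ref{circle} deals with $\kappa=2$. In the last section we study the arithmetic of the case $\kappa\ge3$. There Theorem \ref{main} gives a necessary and sufficient condition on the datum, but we do not enumerate its solutions.

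\medskip

Manifolds are smooth and connected. For a $1$-form $\alpha$ we write $\alpha^2=\alpha\otimes\alpha$. If $p$ is a polynomial in $t$ whose coefficients are functions, $p'$ is its derivative in $t$ and $dp(t)$ is the differential of the function $p(t)$ for fixed $t$.

\section{Preliminaries}

Let $(M,g,\eta)$ be a Sasakian manifold of dimension $2m+1\ge5$, with Reeb vector field $\xi$. Then $g=\eta^2+g^T$ and $d\eta=2\omega$, where $(g^T,J,\omega)$ is a K\"ahler structure on the local leaf spaces of $\xi$. The metric $g$ is Einstein if and only if the Ricci form of $g^T$ is $\rho=2(m+1)\omega$. In this case, if $g$ is complete, $M$ is compact by Myers' theorem. We refer to \cite{Sparks} for these facts.

A \emph{transverse Hamiltonian $2$-form} is a basic $(1,1)$-form $\phi=g^T(JA\,\cdot,\cdot)$ which satisfies \eqref{ham} on the local leaf spaces. Equation \eqref{ham} is linear and of finite type \cite{ACG}, so that a solution is determined by its restriction to any open set. We shall use the local classification of \cite{ACG}, as stated in \cite[Theorem 1]{ACGT}. Applied to the local leaf spaces, it reads as follows.

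\begin{theorem}[\cite{ACG}]\label{local}
Let $\phi$ be a transverse Hamiltonian $2$-form on $M$. Then $\det_\C(t-A)=p_c(t)p(t)$, where $p_c=\prod_i(t-t_i)^{n_i-1}$ has constant coefficients and $p=\sum_{r=0}^\ell(-1)^r\sigma_rt^{\ell-r}$ is monic. The open set $M^0$ where $d\sigma_1,\dots,d\sigma_\ell$ are independent is connected and dense. On $M^0$ the roots $x_1<\dots<x_\ell$ of $p$ are real, simple, and different from the roots of $p_c$. Put
\[
\hat p_j(t)=\frac{p(t)}{t-x_j},\qquad \Delta_j=p'(x_j).
\]
Locally on $M^0$ there are a submersion onto a product of positive or negative definite K\"ahler manifolds $(V_i,g_i,\omega_i)$ of complex dimension $n_i-1$, functions $\Theta_j$ of one variable, and $1$-forms $\vartheta(u)$ depending linearly on a polynomial $u$ of degree at most $\ell$, such that
\begin{align}
g&=\eta^2+\sum_ip(t_i)g_i+\sum_j\left(\frac{\Delta_j}{\Theta_j(x_j)}\,dx_j^2+\frac{\Theta_j(x_j)}{4\Delta_j}\,\vartheta(\hat p_j)^2\right),\label{metric}\\
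\eta&=\vartheta(p),\qquad Jdx_j=-\frac{\Theta_j(x_j)}{2\Delta_j}\,\vartheta(\hat p_j),\label{etaJ}\\
\phi&=\sum_it_i\,p(t_i)\omega_i-\frac12\sum_jx_j\,dx_j\wedge\vartheta(\hat p_j),\label{phi}
\end{align}
and $d\vartheta(u)=2\sum_iu(t_i)\omega_i$ for $u$ with constant coefficients. Conversely, whenever \eqref{metric} is positive definite, these formulas define a Sasakian structure with a transverse Hamiltonian $2$-form of order $\ell$.
\end{theorem}

In the notation of \cite{ACGT} one has $F_j=p_c\Theta_j$ and $\vartheta((-1)^rt^{\ell-r})=2\theta_r$, where $\theta_0$ is defined by $\eta=2\sum_{r\ge0}\sigma_r\theta_r$. Notice that $\Theta_j(x_j)=\Delta_j|dx_j|^2$. Since $p,\hat p_1,\dots,\hat p_\ell$ form a basis of the polynomials of degree at most $\ell$, \eqref{etaJ} shows that $\vartheta$ is defined on the whole of $M^0$.

The next lemma is also contained in \cite{ACG}. We include the short computation in order to fix the constants.

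\begin{lemma}\label{einstein}
The metric \eqref{metric} is Einstein if and only if there is a monic polynomial $q$ of degree $\ell$, with constant coefficients, such that
\begin{equation}\label{ein}
(p_c\Theta_j)'=-4(m+1)\,p_c\,q,\qquad \rho_i=2(m+1)\,q(t_i)\,\omega_i
\end{equation}
for all $i,j$, where $\rho_i$ is the Ricci form of $V_i$.
\end{lemma}

\begin{proof}
The wedge product of holomorphic volume forms of the $V_i$ with the $(1,0)$-parts of $\vartheta(1),\dots,\vartheta(t^{\ell-1})$ is a transverse holomorphic volume form. Computing its norm, one gets $\rho=\sum_i\rho_i-\frac12dd^c\sum_j\log|F_j(x_j)|$, where $F_j=p_c\Theta_j$. By \eqref{etaJ},
\[
d^c\sum_j\log|F_j(x_j)|=-\tfrac12\vartheta(\Lambda),\qquad \Lambda=\sum_j\frac{F_j'(x_j)}{p_c(x_j)\Delta_j}\,\hat p_j.
\]
Put $q=p-\Lambda/(4(m+1))=t^\ell+\sum_{r<\ell}q_rt^r$. Since $2\omega=d(\vartheta(p))$, the Einstein condition becomes
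\[
\sum_i\rho_i=(m+1)\,d(\vartheta(q))=(m+1)\Big(\sum_rdq_r\wedge\vartheta(t^r)+2\sum_iq(t_i)\omega_i\Big).
\]
The $q_r$ depend only on $x_1,\dots,x_\ell$. Hence this holds if and only if they are constant and the second equation in \eqref{ein} is satisfied. Finally, $q$ is the only monic polynomial of degree $\ell$ with $F_j'(x_j)=-4(m+1)p_c(x_j)q(x_j)$ for all $j$.
\end{proof}

\section{Sasaki-Einstein structures on torus quotients}\label{models}

In this section we fix a spectral datum, not necessarily admissible. The description of the manifolds as quotients is modelled on the Delzant construction and on its variants in \cite{ACGT,Lerman1}.

The polynomial $p_c$ does not vanish in the interior of the intervals $I_j$. So any polynomial satisfying \eqref{defq} has a root in each of these interiors, and it is zero if its degree is less than $\ell$. It follows that $q$ exists and is unique, that it has exactly one root in the interior of each $I_j$, and that it has no other roots. In particular we can define
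\[
c_i=\frac{n_i}{(m+1)\,q(t_i)}.
\]
For a long block $B$, let $I_B$ be the union of its intervals and put
\[
\Theta_B(t)=-\frac{4(m+1)}{p_c(t)}\int_{t_i}^tp_c(s)\,q(s)\,ds.
\]
By \eqref{defq} this does not depend on the choice of $i\in B$. We write $\Theta_j=\Theta_B$ if $I_j\subset I_B$.

\begin{lemma}\label{theta}
The rational function $\Theta_B$ has no poles on $I_B$. Its zeros on $I_B$ are the points $t_i$, $i\in B$, and $\Theta_B'(t_i)=-4/c_i$. In the interior of $I_j$ its sign is $(-1)^{\ell-j}$.
\end{lemma}

\begin{proof}
Near $t_i$ we have $\Theta_B(t)=-4(m+1)q(t_i)(t-t_i)/n_i+O((t-t_i)^2)$. The polynomial $p_c\Theta_B$ vanishes at the endpoints of $I_j$ and has only one critical point between them, so it has no further zero in $I_j$. At the left endpoint of $I_j$ the sign of $-q$ is $(-1)^{\ell-j}$.
\end{proof}

For $i$ in a long block let $S_i$ be the unit sphere of $\C^{n_i}$. For every $i$ we denote by $\eta_i$ the contact form of $S_i$ and by $\gamma_i$ its transverse metric, which is zero if $n_i=1$. For a long block $B$ and $z=(z_i)\in Z_B$, put
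\[
P_B(t)=\prod_{i\in B}(t-t_i),\qquad p_B(t)=P_B(t)\sum_{i\in B}\frac{|z_i|^2}{t-t_i}.
\]
The polynomial $p_B$ is monic, its roots interlace the $t_i$, $i\in B$, and $|z_i|^2=p_B(t_i)/P_B'(t_i)$. These roots are the classical sphero-conal coordinates. Let $p$ be the product of the $p_B$, with roots $x_j\in I_j$. Its coefficients are smooth functions on $Z$, and the dense open set $Z^0$ where no $z_i$ vanishes is identified with $\prod_iS_i\times\prod_j\operatorname{int}I_j$.

The functions $y_i=c_i\,p(t_i)$ are positive on $Z^0$, because there $p(t_i)$ and $q(t_i)$ have the same sign. If $\{i\}$ is a block, $y_i$ is positive on $Z$. If $i$ belongs to a long block $B$, then
\[
y_i=e_i|z_i|^2,\qquad e_i=c_i\,P_B'(t_i)\prod_{B'\ne B}p_{B'}(t_i),
\]
the product being over the other long blocks, and $e_i$ is smooth and positive on $Z$. In both cases the $1$-form $y_i\eta_i$ is smooth on $Z$.

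On $Z^0$ we define $\vartheta(u)=\sum_ic_iu(t_i)\eta_i$ and
\begin{equation}\label{model}
\begin{split}
\eta&=\vartheta(p)=\sum_iy_i\eta_i,\\
G&=\eta^2+\sum_iy_i\gamma_i+\sum_j\left(\frac{\Delta_j}{\Theta_j(x_j)}\,dx_j^2+\frac{\Theta_j(x_j)}{4\Delta_j}\,\vartheta(\hat p_j)^2\right),\\
\phi&=\frac12\Big(\sum_it_i\,d(y_i\eta_i)+d\sigma_1\wedge\eta\Big).
\end{split}
\end{equation}
These tensors are invariant under $\R^N$. Since $\sum_if(t_i)/P'(t_i)=0$ for every polynomial $f$ of degree at most $N-2$, a dimension count gives
\begin{equation}\label{hker}
\hh=\Big\{h\in\R^N\ :\ \sum_ic_ih_iu(t_i)=0\ \text{ whenever }\deg u\le\ell\Big\}.
\end{equation}
Thus the forms $\vartheta(u)$ descend to the local leaf spaces of $\hh$ in $Z^0$. There \eqref{model} coincides with \eqref{metric}--\eqref{phi} for $g_i=c_i\gamma_i$; to check this for $\phi$, use $t\,dp(t)=-\sum_j(p(t)+x_j\hat p_j(t))\,dx_j$. The metric is positive definite by Lemma \ref{theta}, and \eqref{ein} holds by the definitions of $\Theta_B$ and $c_i$. Therefore \eqref{model} defines on these leaf spaces a Sasaki-Einstein structure with a transverse Hamiltonian $2$-form.

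The forms $\eta$ and $\phi$ are clearly smooth on $Z$. We now deal with the metric.

\begin{lemma}\label{smooth}
The tensor field $G$ extends smoothly to $Z$.
\end{lemma}

\begin{proof}
For $t\in\C\setminus\{t_1,\dots,t_N\}$ consider the smooth complex $1$-form on $Z$
\[
W(t)=\sum_i\frac{y_i\eta_i}{t_i-t}.
\]
On $Z^0$ we have $\vartheta(\hat p_j)=W(x_j)$ and $\Delta_j\,dx_j=-dp(t)|_{t=x_j}$. Let $B$ be a long block. Choose a closed disc-like neighbourhood of $I_B$ in $\C$ which meets no other $I_{B'}$, and contains no $t_i$ and no zero of $\Theta_B$ outside $I_B$. If $C_B$ is its boundary, then
\[
G_B=\frac1{2\pi\sqrt{-1}}\oint_{C_B}\left(\frac{(dp(t))^2}{\Theta_B(t)}+\frac{\Theta_B(t)}4\,W(t)^2\right)\frac{dt}{p(t)}
\]
is a smooth tensor field on $Z$. At a point of $Z^0$, the residue at $x_j\in I_B$ is the $j$-th term of the last sum in the definition of $G$. By Lemma \ref{theta}, the residue at $t_i$, $i\in B$, is
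\[
\frac{(dp(t_i))^2}{p(t_i)\Theta_B'(t_i)}+\frac{\Theta_B'(t_i)\,y_i^2\eta_i^2}{4p(t_i)}=-\frac{dy_i^2}{4y_i}-y_i\eta_i^2.
\]
There are no other poles inside $C_B$. Now
\[
\frac{dy_i^2}{4y_i}+y_i(\eta_i^2+\gamma_i)=\big|d(\sqrt{e_i}\,z_i)\big|^2,
\]
this being the Euclidean metric of $\C^{n_i}$ in polar coordinates. Hence
\[
G=\eta^2+\sum_{\{i\}\text{ a block}}y_i\gamma_i+\sum_{B\text{ long}}\Big(G_B+\sum_{i\in B}\big|d(\sqrt{e_i}\,z_i)\big|^2\Big),
\]
and every term is smooth on $Z$.
\end{proof}

Let $\fg\supset\hh$ be the $\kappa$-dimensional subspace of $\R^N$ obtained by allowing $\deg v\le\kappa-1$ in \eqref{defh}. Equivalently, it is obtained by requiring $\deg u\le\ell-1$ in \eqref{hker}.

\begin{lemma}\label{kernel}
The action of $\fg$ on $Z$ is locally free. At every point the kernel of $d\eta$ is the tangent space to the orbit of $\fg$, and the kernel of $G$ is the tangent space to the orbit of $\hh$.
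\end{lemma}

\begin{proof}
At any point of $Z$ at least one $y_i$ in each block is non-zero. A non-zero polynomial $v$ of degree at most $\kappa-1$ cannot vanish at the corresponding $\kappa$ points $t_i$. This proves the first claim.

Let $C=\prod_iC_i$, where $C_i=\C^{n_i}$ if $i$ is in a long block and $C_i$ is the open cone over $S_i$ otherwise. With $\lambda=\sum_ir_i^2\eta_i$, where $r_i$ is the radial coordinate, $(C,d\lambda)$ is a symplectic manifold of dimension $2m+2\kappa$. The action of $\R^N$ has momentum map $(r_i^2)$. Define an equivariant map $\iota:Z\to C$ by $z_i\mapsto\sqrt{e_i}\,z_i$ on the long blocks and by $r_i=\sqrt{y_i}$ on the others. Then $\iota^*\lambda=\eta$ and $\iota^*r_i^2=y_i$.

The map $\iota$ is an immersion. Indeed, if $d\iota(X)=0$, then $X(y_i)=0$ for all $i$, so that $X(p)=0$. The polynomials $p_B$ are monic and pairwise coprime, hence $X(p_B)=0$ for each $B$. Thus $X(e_i)=0$, and $X=0$.

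For $h\in\fg$ the function
\begin{equation}\label{level}
\eta(h)=\sum_ih_iy_i=\sum_ic_ih_it_i^\ell
\end{equation}
is constant. So $\iota(Z)$ lies in a level set of the momentum map of $\fg$, which is regular along $\iota(Z)$ by local freeness. This level set has dimension $2m+\kappa=\dim Z$, and the kernel of $d\lambda$ on it is spanned by $\fg$. Therefore $\ker d\eta=\fg$ and, by \eqref{hker} and \eqref{level}, $\ker\eta\cap\ker d\eta=\hh$.

Finally, on $Z^0$ the tensor $G$ is positive semidefinite, it annihilates $\hh$, and
\[
\eta(X)^2\le G(X,X),\qquad d\eta(X,Y)^2\le4\,G(X,X)\,G(Y,Y).
\]
By continuity the same is true on $Z$. It follows that $\hh\subset\ker G\subset\ker\eta\cap\ker d\eta=\hh$.
\end{proof}

\begin{theorem}\label{construction}
For every spectral datum, \eqref{model} defines on all the local leaf spaces of $\hh$ in $Z$ a Sasaki-Einstein structure with a transverse Hamiltonian $2$-form of order $\ell$. In particular, part a) of Theorem \ref{main} holds.
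\end{theorem}

\begin{proof}
By Lemmas \ref{smooth} and \ref{kernel}, $G$, $\eta$ and $\phi$ induce a Riemannian metric and smooth forms on each local leaf space. The Sasakian, Einstein and Hamiltonian equations hold on a dense open set, hence everywhere. If the datum is admissible, the structure descends to the manifold $Z/H$. This is simply connected, since $Z$ is simply connected and $H$ is connected.
\end{proof}

\begin{remark}
If there is just one block and it is long, then $\Theta_B=-4P$ and $e_i=1$. Taking the residue at infinity gives $G_B=-\eta^2$, so that $G$ is the round metric. In general, the homotopy sequence of $Z\to Z/H$ shows that $b_2(Z/H)=\kappa-1+b_2(Z)$.
\end{remark}

\section{The spectrum of a transverse Hamiltonian $2$-form}\label{spectrum}

Throughout this section $M$ is a compact simply connected Sasaki-Einstein manifold with a transverse Hamiltonian $2$-form $\phi$ of order $\ell\ge0$. Since $M^0$ is connected, the polynomial $q$ of Lemma \ref{einstein} and the polynomials $p_c\Theta_j$ are the same on all of $M^0$. By density the roots $x_1\le\dots\le x_\ell$ of $p$ are real and continuous on $M$. We put $I_j=x_j(M)=[\alpha_j,\beta_j]$. The first step is a Sasakian counterpart of the study of these intervals in \cite{ACGT}.

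\begin{lemma}\label{ranges}
The following hold.
\begin{enumerate}
\item[a)] $p_c$ and $\Theta_j$ have no zeros in $(\alpha_j,\beta_j)$, and $\Theta_j(\alpha_j)=\Theta_j(\beta_j)=0$.
\item[b)] $x=(x_1,\dots,x_\ell)$ is a proper surjective submersion from $M^0$ onto $\prod_j(\alpha_j,\beta_j)$.
\item[c)] $\beta_j\le\alpha_{j+1}$ for $j<\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $x_j$ has no critical points on the connected dense set $M^0$, so $x_j(M^0)=(\alpha_j,\beta_j)$. This gives the first claim in a). On $M^0$ we have $dp(t)=-\sum_j\hat p_j(t)\,dx_j$, and the $dx_j$ are orthogonal, with $|dx_j|^2=\Theta_j(x_j)/\Delta_j$. Therefore
\begin{equation}\label{identities}
\Theta_j(x_j)=-g(d\sigma_1,dp(t))\big|_{t=x_j},\qquad |d\sigma_1\wedge\dots\wedge d\sigma_\ell|^2=\prod_j|\Theta_j(x_j)|.
\end{equation}
The first identity shows that the rational function $\Theta_j$ is bounded on $(\alpha_j,\beta_j)$. Hence it has no poles on $I_j$, and both identities hold on $M$.

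Let $\alpha$ be an endpoint of $I_j$, attained by $x_j$ at a point $z$. We claim that $dp(\alpha)=0$ at $z$. If $\alpha$ is a simple root of $p$ at $z$, then $x_j$ is smooth near $z$ and has an extremum there, and the claim follows. Suppose that $\alpha$ is a multiple root. On $M^0$ each $x_k$ is a simple eigenvalue of the Hermitian operator $A$, so that $|dx_k|\le K$ for a constant $K$ depending only on $\max|\nabla A|$. Hence $|dp(\alpha)|\le K\sum_k|\hat p_k(\alpha)|$ on $M^0$, and by continuity on $M$. The right-hand side vanishes at $z$, which proves the claim. By \eqref{identities} we get $\Theta_j(\alpha)=0$.

The second identity in \eqref{identities} now shows that $M^0$ is the preimage under $x$ of $\prod_j(\alpha_j,\beta_j)$. So $x$ is a proper submersion to this open box, and its image, being open and closed, is the whole box. Since $x_j<x_{j+1}$ on $M^0$, c) follows.
\end{proof}

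From now on we let $t_1<\dots<t_N$ be the roots of $p_c$ together with the endpoints of the intervals $I_j$, and we let $n_i-1\ge0$ be the multiplicity of $t_i$ in $p_c$. We put $i$ and $i+1$ in the same block when $[t_i,t_{i+1}]$ is one of the $I_j$. If $\{i\}$ is a block, then $t_i$ is a root of $p_c$, so that $n_i\ge2$. Moreover $\ell=N-\kappa$ and $m=\sum n_i-\kappa$. By \eqref{ein} and Lemma \ref{ranges}, $q$ satisfies \eqref{defq}. Thus $q$ and the $\Theta_j$ are those of Section \ref{models}, and we may use the constants $c_i$ and the functions $y_i=c_i\,p(t_i)>0$ on $M^0$.

For $n_i\ge2$ let $E_i$ be the eigendistribution of $A$ on $M^0$ with eigenvalue $t_i$, and put $\gamma_i=g_i/c_i$. This is a positive definite K\"ahler metric on $V_i$, with $g=y_i\gamma_i$ on $E_i$. If $\Omega_i$ is its K\"ahler form, \eqref{ein} says that $\rho_i=2n_i\Omega_i$. The $V_i$ are only defined locally, and our next task is to find complete models for them.

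\begin{lemma}\label{factors}
For each $i$ with $n_i\ge2$ there is a compact simply connected Sasaki-Einstein manifold $S_i$ such that, near some point of $M^0$, every $(V_i,\gamma_i)$ is a local leaf space of the Reeb flow of $S_i$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset M^0$ be a connected component of a fibre of $x$. It is compact by Lemma \ref{ranges}. The local submersions to $V_i$ differ by holomorphic isometries of $\gamma_i$. So the pull-backs of the canonical bundles of the $V_i$ glue to Hermitian line bundles with connection over $\Sigma$, one for each $i$ with $n_i\ge2$. Let $Q\to\Sigma$ be the fibre product of their unit circle bundles. Since $\rho_i=2n_i\Omega_i$, suitable multiples $\psi_i$ of the connection forms satisfy $d\psi_i=2\Omega_i$. Then the $1$-forms
\[
\zeta_r=\vartheta(t^r)-\sum_{n_i\ge2}c_it_i^r\psi_i,\qquad r=0,\dots,\ell,
\]
are closed on $Q$. Consider on $Q$ the Riemannian metric
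\[
\sum_{n_i\ge2}(\psi_i^2+\gamma_i)+\sum_{r=0}^\ell\zeta_r^2.
\]
Taking primitives of the $\zeta_r$, we see that it is locally the product of Euclidean $\R^{\ell+1}$ and of the Sasaki-Einstein circle bundles over the $V_i$. The tangent distributions of the factors are globally defined and parallel. As $Q$ is compact, the de Rham theorem splits its universal cover as $\R^{\ell+1}\times\prod S_i$, where $S_i$ is a complete simply connected Sasaki-Einstein manifold with contact form $\psi_i$. Each $S_i$ is compact by Myers' theorem.
\end{proof}

\begin{lemma}\label{spheres}
If $i$ belongs to a long block and $n_i\ge2$, then $S_i$ is the standard sphere.
\end{lemma}

\begin{proof}
We work on a local leaf space of $\xi$ in $M^0$. Each level set of $x$ has a Riemannian submersion onto $\prod_k(V_k,y_k\gamma_k)$. By \eqref{metric}, the second fundamental form of the level set, restricted to $E_i$, is $-\frac12\,g\otimes\operatorname{grad}\log y_i$. For a unit vector $Y\in E_i$, the O'Neill tensor evaluated on $(Y,JY)$ is determined by $d\vartheta(u)(Y,JY)=2u(t_i)/p(t_i)$, so it does not depend on $Y$. The formulas of Gauss and O'Neill then give
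\[
K^T(Y)=\frac{K_i(Y)}{y_i}+f(x),
\]
where $K^T$ and $K_i$ are the holomorphic sectional curvatures of $g^T$ and $\gamma_i$, and $f$ is independent of $Y$. Hence the function $\delta=\max_YK_i(Y)-\min_YK_i(Y)$ on $M^0$ satisfies
\[
0\le\delta\le2\,y_i\max_M|K^T|.
\]
The point $t_i$ is an endpoint of some $I_j$. The vector field $\operatorname{grad}x_j/|dx_j|^2$ is tangent to the fibres of the submersions to $V_i$, so $\delta$ is constant along its integral curves. Along such a curve $x_j$ has derivative $1$ and the other $x_k$ are constant. By Lemma \ref{ranges} b) we can follow it until $x_j$ tends to $t_i$, and then $y_i$ tends to $0$. Thus $\delta=0$. Since $\rho_i=2n_i\Omega_i$, we get $K_i=4$, that is, $S_i$ has constant curvature $1$.
\end{proof}

We have thus attached a spectral datum to $(M,g,\eta,\phi)$, and we can complete the classification.

\begin{proof}[Proof of Theorem \ref{main} b)]
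Let $(Z,\hh,G)$ be constructed from this datum as in Section \ref{models}. Near the point of $M^0$ given by Lemma \ref{factors}, choose primitives $a_i$ of $2\Omega_i$ on $V_i$. The forms $\vartheta(t^r)-\sum c_it_i^ra_i$ are closed. Their primitives, the functions $x_j$ and coordinates on the $V_i$ form a chart in which $g$, $\eta$ and $\phi$ are expressed in terms of the datum alone. By Lemmas \ref{factors} and \ref{spheres}, the same chart is available on a local leaf space of $\hh$ in $Z^0$. So there is a map $\Phi$ from an open subset of $Z$ to $M$ which pulls back $g$, $\eta$ and $\phi$ to the tensors \eqref{model}.

Einstein metrics are real analytic \cite{DK}. Moreover, a germ of local isometry from a simply connected analytic Riemannian manifold to a complete analytic one of the same dimension extends uniquely to a local isometry of the whole source \cite[Chapter VI, \S6]{KN}. By Theorem \ref{construction}, we can apply this to the leaf spaces of foliated charts covering $Z$, chosen to be balls. It follows that the germs of maps $\Phi$ from $Z$ to $M$ with $\Phi^*g=G$ form a covering space of $Z$. Since $Z$ is simply connected, our local map extends to $\Phi:Z\to M$ with $\Phi^*g=G$. By unique continuation for Killing fields and for Hamiltonian $2$-forms, $\Phi$ also preserves $\eta$ and $\phi$.

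By Lemma \ref{kernel}, $\Phi$ is a submersion and $\ker d\Phi=\hh$. As $Z$ is compact, $\Phi$ is a fibre bundle. Its fibres are connected because $M$ is simply connected, so they are the orbits of $H$.

The group $H$ acts by isometries of the product metric of $Z$, and its closure $\bar H$ in the isometry group is a torus which preserves the fibres. A torus acting effectively on a connected manifold has a free orbit. Hence $\dim\bar H=\kappa-1$, and $H=\bar H$ is compact. If $h\in H$ fixes a point $z$, then $dh_z$ is the identity on $\ker d\Phi$, since $H$ is abelian, and on $T_zZ/\ker d\Phi$, since $\Phi\circ h=\Phi$. Being orthogonal, $dh_z$ is the identity, and so is $h$. Therefore the datum is admissible and $\Phi$ induces an isomorphism from $Z/H$ to $M$.

Finally, the $t_i$, the $n_i$ and the blocks are read off from the eigenvalues of $\phi$. The manifolds $S_i$ are complete, simply connected and analytic, so they are determined by the local geometry. Hence the datum is unique.
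\end{proof}

Replacing $\phi$ by $\lambda\phi+\mu\omega$ replaces each $t_i$ by $\lambda t_i+\mu$. Thus an affine change of the $t_i$ does not affect the Sasaki-Einstein structure.

\section{Circle quotients and toric Sasaki-Einstein manifolds}\label{circle}

We first make admissibility explicit. If $S_i$ is quasi-regular, let $2\pi\tau_i$ be the period of its Reeb flow and let $\upsilon_i$ be the least common multiple of the orders of the isotropy groups. For the standard sphere $\tau_i=\upsilon_i=1$. The cone over $S_i$ has a holomorphic volume form of weight $n_i$ with respect to the Reeb field \cite{Sparks}, so that $n_i\tau_i$ is an integer.

\begin{proposition}\label{admissible}
Let $\kappa\ge2$. The group $H$ is compact if and only if all the $S_i$ are quasi-regular and $\hh$ is spanned by rational vectors. In this case there are vectors $w_1,\dots,w_N$, generating $\Z^{\kappa-1}$, such that
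\[
\hh=\{(\tau_i\langle w_i,\theta\rangle)_i\ :\ \theta\in\R^{\kappa-1}\}.
\]
The action is free if and only if, for every choice of one index $i$ in each block, the $\kappa$ vectors $\upsilon_iw_i$ generate $\Z^{\kappa-1}$.
\end{proposition}

\begin{proof}
No coordinate vanishes identically on $\hh$. So if $H$ is compact, each Reeb flow generates a compact group. Then $H$ is a connected subgroup of the torus $\prod\R/2\pi\tau_i\Z$, and it is closed exactly when $\hh$ is rational. A basis of its lattice gives the $w_i$. The smallest possible sets of non-zero coordinates of a point of $Z$ consist of one index in each block. If $\upsilon_i'$ are the orders of the isotropy groups of the components of such a point, its stabilizer in $H$ is dual to $\Z^{\kappa-1}/\langle\upsilon_i'w_i\rangle$. Arguing one prime at a time, all these groups are trivial if and only if the stated condition holds.
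\end{proof}

Now let $\kappa=2$, and denote by $B_-$ and $B_+$ the lower and the upper block. Then $\hh$ is spanned by the vector $h$ defined by
\begin{equation}\label{partial}
\frac{q(t)}{P(t)}=\sum_i\frac{n_ih_i}{t-t_i}.
\end{equation}
We shall prove that $h$ can be prescribed. The function used in the proof is a weighted form of the volume functional of Martelli, Sparks and Yau \cite{MSY}, and the determinant is a variant of Heine's formula for orthogonal polynomials.

\begin{proposition}\label{weights}
The numbers $h_i$ in \eqref{partial} are pairwise distinct, negative on $B_-$ and positive on $B_+$, and $\sum n_ih_i=0$. Conversely, let non-empty index sets $B_\pm$, positive integers $n_i$ and real numbers $h_i$ with these properties be given. Then there are distinct numbers $t_i$, with $t_i<t_j$ for $i\in B_-$ and $j\in B_+$, such that $\hh=\R h$. They are unique up to an increasing affine map.
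\end{proposition}

\begin{proof}
The signs of the $h_i$ follow from the position of the roots of $q$, and $\sum n_ih_i=0$ because $\deg q=N-2$. Suppose that $h_i=h_j=c$ with $i\ne j$, and consider the non-zero polynomial
\[
R(t)=P(t)\sum_k\frac{n_k(h_k-c)}{t-t_k},
\]
of degree at most $N-1$. Since $p_cR=p_cq-c\,(p_cP)'$ has zero integral on each of the $N-2$ intervals, $R$ has a root in the interior of each of them. It also vanishes at $t_i$ and $t_j$, which is impossible.

For the converse, consider the cone and the measure
\[
Y=\Big\{y\in\R^N_{\ge0}\ :\ \sum h_iy_i=0\Big\},\qquad d\mu=\prod_iy_i^{n_i-1}\,dy,
\]
where $dy$ is the Lebesgue measure on the hyperplane. The point $\nu=(n_i)$ lies in the interior of $Y$. Every linear form on the hyperplane can be written as $L(y)=\sum h_it_iy_i$, with $(t_i)$ unique up to a translation. Evaluating on the edges of $Y$, we see that $L$ is positive on $Y\setminus\{0\}$ if and only if $t_i<t_j$ for all $i\in B_-$, $j\in B_+$. On the open convex cone of such forms the function
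\[
\mathcal V(L)=\log\int_Ye^{-L}d\mu+L(\nu)
\]
is strictly convex. It tends to $+\infty$ at the boundary, where the integral diverges, and at infinity, where the linear term dominates. So it has exactly one critical point, characterized by the fact that the barycentre of $e^{-L}d\mu$ is $\nu$. By homogeneity there is, up to a positive factor, exactly one $L$ such that
\begin{equation}\label{barycentre}
\text{the barycentre of the slice }Y\cap\{L=1\}\text{ is proportional to }\nu,
\end{equation}
the slice being weighted by $\prod y_i^{n_i-1}$.

For this $L$ the $t_i$ are distinct. Indeed, suppose that $t_i=t_j$ with $i\ne j$. Then $i$ and $j$ lie in the same block, and both $L$ and the equation of $Y$ depend on $y_i,y_j$ only through $|h_i|y_i+|h_j|y_j$. By Euler's beta integral, the mean values of $|h_i|y_i$ and $|h_j|y_j$ are in the ratio $n_i:n_j$. Together with \eqref{barycentre} this gives $h_i=h_j$, a contradiction.

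It remains to show that, for distinct $t_i$, condition \eqref{barycentre} is equivalent to $\hh=\R h$. The formula
\[
y_i=\frac{u(t_i)}{h_iP'(t_i)}
\]
identifies the hyperplane with the polynomials $u$ of degree at most $\ell=N-2$, and $L$ with the coefficient of $t^\ell$. Comparing signs, the slice consists of the polynomials $\prod_j(t-x_j)$ with $x_j\in I_j$. In these coordinates its measure is a constant multiple of $\prod_{j<k}(x_k-x_j)\prod_jp_c(x_j)\,dx$. By the Vandermonde formula, the barycentre is a multiple of
\[
\det\begin{pmatrix}
\int_{I_1}p_c&\int_{I_1}s\,p_c&\cdots&\int_{I_1}s^\ell p_c\\
\vdots&\vdots&&\vdots\\
\int_{I_\ell}p_c&\int_{I_\ell}s\,p_c&\cdots&\int_{I_\ell}s^\ell p_c\\
1&t&\cdots&t^\ell
\end{pmatrix}.
\]
This polynomial satisfies \eqref{defq}, so the barycentre is $q$. Thus \eqref{barycentre} says that $q(t_i)/(h_iP'(t_i))$ is proportional to $n_i$, which means that $\hh=\R h$.
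\end{proof}

Combining Theorem \ref{main} with Propositions \ref{admissible} and \ref{weights}, we obtain a list in terms of integers.

\begin{theorem}\label{twoblocks}
Up to increasing affine changes of the $t_i$, the admissible data with two blocks correspond bijectively to the choices of index sets $B_\pm$, of integers $n_i$ and quasi-regular manifolds $S_i$ as in the definition of a datum, and of integers $w_i$, negative on $B_-$ and positive on $B_+$, such that the numbers $\tau_iw_i$ are distinct and
\[
\sum_in_i\tau_iw_i=0,\qquad \gcd(\upsilon_iw_i,\upsilon_jw_j)=1\quad\text{for all }i\in B_-,\ j\in B_+.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{toric}]
Let the $w_i$ be the distinct values among $-k_1,\dots,-k_r,l_1,\dots,l_s$, let the $n_i$ be their multiplicities, and take all the $S_i$ to be standard spheres. Theorem \ref{twoblocks} gives the first claim. The resulting structure is toric, and the map $\iota$ of Lemma \ref{kernel} shows that its moment cone is that of the symplectic quotient of $\C^{r+s}$ by the circle.

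Now let $M$ be a simply connected toric Sasaki-Einstein manifold of dimension $2m+1$ with $b_2=1$. By \cite{Lerman1,Lerman2}, its moment cone has $m+2$ facets, and its symplectization is the reduction at level zero of $\C^{m+2}\setminus\{0\}$ by a circle acting freely on the level set. Freeness implies that no weight is zero and that weights of opposite signs are coprime. There are at least two weights of each sign, since otherwise one coordinate would not define a facet. The weights add up to zero by the Calabi-Yau condition \cite{MSY}. So the first claim provides a toric Sasaki-Einstein structure with the same moment cone. The Reeb field of such a structure is determined by the moment cone \cite{MSY}, and then the structure is unique up to isomorphism \cite{CFO}.
\end{proof}

\begin{corollary}
A complete simply connected Sasaki-Einstein $5$-manifold admits a transverse Hamiltonian $2$-form which is not a constant multiple of $\omega$ if and only if it is the round sphere or it is toric with $b_2=1$, that is, one of the manifolds $L^{a,b,c}$, including $Y^{p,q}$ and $T^{1,1}$.
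\end{corollary}

\begin{proof}
For $m=2$ we have $\sum n_i=\kappa+2$, and each block contributes at least $2$ to this sum. So either $\kappa=1$, or $\kappa=2$ and $Z=S^3\times S^3$. The converse follows from Theorem \ref{toric} and from the data with a single long block.
\end{proof}

\section{Quotients by tori of higher rank}

For $\ell=0$ the subspace $\hh$ is the hyperplane $\sum n_ih_i=0$, and $Z/H$ is the usual Sasaki-Einstein join of the $S_i$. For $\ell\ge1$ and $\kappa\ge3$ the weights cannot be prescribed, because by \eqref{defh} they lie on a rational normal curve. This has the following arithmetic consequences.

\begin{proposition}\label{rational}
Consider a spectral datum with $\ell\ge1$ and $\kappa\ge2$, in which all the $S_i$ are quasi-regular.
\begin{enumerate}
\item[a)] If the $t_i$ are rational, then $H$ is compact.
\item[b)] If $\kappa\ge3$ and $H$ is compact, then all cross-ratios of the $t_i$ are rational.
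\item[c)] If the datum is admissible, then $Z/H$ is quasi-regular if and only if the $t_i$ become rational after an affine change.
\end{enumerate}
\end{proposition}

\begin{proof}
If the $t_i$ are rational, so are the coefficients of $q$. Then $\hh$ and $\fg$ are rational subspaces, and a) follows.

For b), fix four indices and $\kappa-3$ further ones, which is possible since $N\ge\kappa+1$. The elements of $\hh$ whose coordinates vanish at the latter indices form a rational plane. They correspond to the polynomials $v=v_0(t)(\lambda t+\mu)$, with $v_0$ fixed. The four remaining coordinates vanish on four rational lines of this plane, and the cross-ratio of these lines is that of the four points $t_i$.

By Lemma \ref{kernel}, the Reeb orbits of $Z/H$ are the images of the orbits of $\fg$. A torus acting effectively has a free orbit, so these are all closed if and only if $\fg$ is rational. In this case we repeat the previous argument in $\fg$, with three indices $i,j,k$ and $\kappa-2$ further ones. As the fourth line we take the intersection with $\hh$, which is given by $\lambda=0$. We find that $(t_i-t_k)/(t_j-t_k)$ is rational, which proves c).
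\end{proof}

Thus the quasi-regular manifolds of positive order with $\kappa\ge2$ are given by the rational data which pass the test of Proposition \ref{admissible}. We do not know for which sizes of the blocks this test can be passed, nor whether there are irregular examples with $\kappa\ge3$ and $\ell\ge2$. We close by showing that the range $\kappa\ge3$, $\ell\ge2$ does occur.

\begin{example}
Take $(t_i)=(-3,-1,0,1,2)$ and $(n_i)=(2,1,1,1,2)$, with blocks $\{1\}$, $\{2,3,4\}$, $\{5\}$, so that $Z=S^3\times S^5\times S^3$, $m=4$ and $\ell=2$. Then $p_c=t^2+t-6$ and $925\,q=925t^2+31t-292$. Indeed $925\,p_cq$ is the derivative of
\[
185t^5+239t^4-1937t^3-239t^2+1752t,
\]
which vanishes at $-1$, $0$ and $1$. By \eqref{defh}, $\hh$ is defined by
\[
-h_2=\frac{1806}{1985}h_1+\frac{602}{1735}h_5,\quad
-h_3=\frac{1168}{1985}h_1+\frac{876}{1735}h_5,\quad
-h_4=\frac{996}{1985}h_1+\frac{1992}{1735}h_5.
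\]
By Proposition \ref{admissible}, the action is free if and only if the three pairs of coefficients generate the same subgroup of $(\Q/\Z)^2$. Now $1985=5\cdot397$ and $1735=5\cdot347$, and no numerator is divisible by $397$ or $347$. Modulo $5$ the pairs of numerators are $(1,2)$, $(3,1)$ and $(1,2)$, which span the same line. Hence the datum is admissible. We obtain an explicit quasi-regular Sasaki-Einstein $9$-manifold with $b_2=2$, endowed with a transverse Hamiltonian $2$-form of order $2$.
\end{example}

\end{document}
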